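\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,parskip,natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode,algorithm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\perm}{Per}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\thealgorithm}{\Alph{algorithm}}

\title{The Classical Complexity of Boson Sampling by Row Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Clifford and Clifford that exact Boson Sampling with $n$ photons and $m$ modes can be performed classically in $\bigo{n2^n+mn^2}$ time and $\bigo{m}$ additional space. The sampler starts from a random permutation matrix and overwrites its rows, one at a time, with rows of the input matrix. At every stage the probability of the current matrix is its squared permanent divided by $n!$. Both this invariant and the running time are read off from Ryser's formula with one factor pulled out. The proof needs no formula for marginals, no Laplace expansion and no separate method for computing many minors at once. It applies to every matrix with orthonormal columns and gives $\bigo{n}$ additional space.
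\end{abstract}

\section{Introduction}

Any claim that a quantum device has outperformed classical computers depends on knowing what classical computers can do. For linear optics the standard test is Boson Sampling, introduced by \citet{AA}, in which $n$ photons pass through a network with $m$ modes and their output modes are recorded. Mathematically, the network is an $m\times n$ matrix $A$ with orthonormal columns, and the outcome is a random multiset of $n$ rows of $A$, weighted by the squared modulus of their permanent.

\citeauthor{AA} proved that a polynomial time exact classical sampler would collapse the polynomial hierarchy. In the other direction, \citet[Theorem 1]{CC18} showed that an exact sample costs little more than one $n\times n$ permanent, although there are $\binom{m+n-1}{n}$ possible outcomes. Our purpose is to give a simpler proof of their result, which we state as follows.

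\vspace{0.5em}
\begin{thm}\label{thm:main}
Let $A$ be a complex $m\times n$ matrix with orthonormal columns. An exact sample from the Boson Sampling distribution of $A$ can be drawn in worst-case time
\[ \bigo{n2^n+mn^2}, \]
using $\bigo{n}$ words of space in addition to the input.
\end{thm}

Since $n\leqslant m$, this includes the original space bound of $\bigo{m}$. The small saving comes from not storing the sampling weights.

The proof works with an $n\times n$ matrix throughout, in place of a growing submatrix of $A$. Initially its rows are those of the identity, in random order. At stage $k$ we replace row $k$ by a row of $A$. With the other rows fixed, the permanent is a linear function of row $k$, with some coefficient vector $c$. Its values on the rows of the identity are the entries of $c$, and its values on the rows of $A$ are the entries of $Ac$. Correctness then amounts to $\|Ac\|=\|c\|$. Ryser's formula gives $c$ as a single sum, and the $n-k$ unit rows still to be replaced remove all but $2^k$ of its terms. This gives the running time.

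\subsection*{Related work and computation of the permanent}

The proof of \citet{CC18} has three parts: a formula for the marginals of an ordered sample, a routine that evaluates all $k$ minors in a Laplace expansion together, and a telescoping product of conditional expectations that averages out a random column order. \citet{BO} used first quantisation to treat the marginals and to allow several photons in one input mode. \citet{CC24} lowered the average running time when $m$ is proportional to $n$.

Two recent papers, both aimed at more general sampling problems, shorten the correctness argument. \citet[Appendix A]{Heo} recover the algorithm from a theorem on covariant quantum instruments and Bayesian recovery, applied to the loss of one photon. \citet[Section 2]{SWE} give the simplest proof known to us. They find by induction the joint distribution of the rows drawn so far and the set of columns in use. The inductive step uses the Laplace expansion and orthonormality to relate squared permanents of orders $k$ and $k-1$. For the running time they rely on the routine for minors of \citet{CC18}.

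Our Lemma~\ref{lem:step} shares with these arguments the step of summing out one variable and multiplying by a conditional probability. Here, however, there are no column sets to track, and neither the order of the matrix nor the normalising constant changes. The routine for minors is replaced by direct evaluation of the sum that defines $c$.

The principle behind Lemma~\ref{lem:step} is due to \citet{BGL}. Their gate-by-gate method samples from a quantum circuit by redrawing, after each gate, only the coordinates on which that gate acts. Our sampler is this method applied to the state $(n!)^{-1/2}\sum_\sigma|\sigma_1,\dots,\sigma_n\rangle$, with $A$ acting on each of the $n$ tensor factors in turn. What we contribute is the observation that this choice of circuit, together with Ryser's formula, yields the whole of Theorem~\ref{thm:main}.

\paragraph{Permanents:} For $y,c\in\mathbb{C}^n$ write $y\cdot c=\sum_j y_jc_j$, without conjugation, and let $[n]=\{1,\dots,n\}$. The permanent of an $n\times n$ matrix $B=(b_{ij})$ is $\perm B=\sum_\sigma\prod_i b_{i\sigma_i}$, summed over the permutations of $[n]$. If $B$ has rows $b_1,\dots,b_n$, the formula of \citet{Ryser} states that
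\begin{equation}\label{eq:ryser}
\perm B=\sum_{t\in\{0,1\}^n}(-1)^{n-|t|}\prod_{i=1}^n (b_i\cdot t),
\end{equation}
where $|t|$ is the number of ones in $t$. To check it, expand the product. The term $\prod_i b_{if(i)}$ belonging to a map $f:[n]\to[n]$ occurs for those $t$ that equal $1$ on the image of $f$, and their signs cancel unless $f$ is onto. The idea of evaluating such a sum by updating the factors from one term to the next is that of \citet{NW}.

The orientation of \eqref{eq:ryser} matters. \citet{CC18} use the related formula of \citet{Glynn} with a product over columns. Each minor then omits a different factor, which is why they need forward and backward cumulative products. With a product over rows, every entry of $c$ omits the same factor.

\section{Problem specification}

The input is a complex $m\times n$ matrix $A=(a_{xj})$ with rows $a_1,\dots,a_m$ and orthonormal columns. The first $n$ columns of any unitary matrix, Haar random or not, are an example. Orthonormality means that
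\begin{equation}\label{eq:iso}
\sum_{x=1}^m|a_x\cdot c|^2=\|Ac\|^2=\|c\|^2,\qquad c\in\mathbb{C}^n.
\end{equation}
For $\br\in[m]^n$ let $A_\br$ be the matrix with rows $a_{r_1},\dots,a_{r_n}$. We write a multiset of size $n$ as a non-decreasing array $\bz\in[m]^n$, and let $\mu(\bz)$ be the product of the factorials of its multiplicities. The Boson Sampling distribution is the probability mass function (pmf)
\[ q(\bz)=\frac{|\perm A_\bz|^2}{\mu(\bz)}. \]
That $q$ sums to one will follow from the proof.

Like the original, Theorem~\ref{thm:main} counts operations in exact arithmetic. An arithmetic operation, a comparison or a uniform random draw takes unit time, and a word holds one number.

\section{Exact Boson Sampling Algorithm}

\paragraph{Expanding the sample space:} Following \citet{CC18}, we draw an array and then sort it. Exactly $n!/\mu(\bz)$ arrays sort to $\bz$, and reordering rows does not change a permanent. It therefore suffices to draw $\br\in[m]^n$ with probability $|\perm A_\br|^2/n!$.

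\paragraph{Replacing one row:} Let $e_1,\dots,e_n$ be the rows of the $n\times n$ identity matrix. For $0\leqslant k\leqslant n$ and $\br\in[m]^k\times[n]^{n-k}$, define
\[
p_k(\br)=\frac{1}{n!}\left|\perm\,(a_{r_1},\dots,a_{r_k},e_{r_{k+1}},\dots,e_{r_n})\right|^2,
\]
where the matrix is given by listing its rows. A matrix of unit rows has permanent $1$ if the rows are distinct and $0$ otherwise, so $p_0$ is the uniform pmf on permutations of $[n]$. At the other end, $p_n$ is our target.

To pass from $p_{k-1}$ to $p_k$, pull the factor for row $k$ out of \eqref{eq:ryser}. Since $e_j\cdot t=t_j$, we have for every $y\in\mathbb{C}^n$
\begin{equation}\label{eq:linear}
\perm\,(a_{r_1},\dots,a_{r_{k-1}},\,y,\,e_{r_{k+1}},\dots,e_{r_n})=y\cdot c,
\end{equation}
where
\begin{equation}\label{eq:c}
c=\sum_{t\in\{0,1\}^n}(-1)^{n-|t|}\Big(\prod_{i<k}(a_{r_i}\cdot t)\Big)\Big(\prod_{i>k}t_{r_i}\Big)\,t.
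\end{equation}
The vector $c$ does not depend on $r_k$.

\vspace{0.5em}
\begin{lemma}\label{lem:step}
Let $1\leqslant k\leqslant n$ and suppose $\br$ has pmf $p_{k-1}$. Then $c\neq0$ with probability one. If $r_k$ is overwritten by $x\in[m]$, drawn with probability $|a_x\cdot c|^2/\|c\|^2$, the new array has pmf $p_k$.
\end{lemma}
\begin{proof}
The stated probabilities sum to one by \eqref{eq:iso}. Fix values for all the entries other than $r_k$, which fixes $c$. By \eqref{eq:linear} with $y=e_j$, the probability of these values is $\sum_j|c_j|^2/n!=\|c\|^2/n!$. Hence the probability that the new array has these values and $r_k=x$ is
\[
\frac{\|c\|^2}{n!}\times\frac{|a_x\cdot c|^2}{\|c\|^2}=\frac{|a_x\cdot c|^2}{n!},
\]
and by \eqref{eq:linear} with $y=a_x$ this is the value of $p_k$ at that array. If $c=0$, the fixed values have probability zero and $p_k$ vanishes there too.
\end{proof}

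\vspace{0.5em}
\begin{lemma}\label{lem:cost}
If $r_{k+1},\dots,r_n$ are distinct, then $c$ can be computed in $\bigo{n2^k+n^2}$ time and $\bigo{n}$ space.
\end{lemma}
\begin{proof}
A term of \eqref{eq:c} vanishes unless $t_{r_i}=1$ for all $i>k$, which leaves $k$ free bits. Run through their $2^k$ values as a binary counter, making fewer than $2^k+2^{k-1}+\dots+2<2^{k+1}$ bit changes in all. Maintain the numbers $a_{r_i}\cdot t$ for $i<k$. They take $\bigo{n^2}$ time to initialise, and a change of bit $j$ alters each by $\pm a_{r_ij}$, at a cost of $\bigo{n}$. Given these numbers, a term is formed and added to $c$ in $\bigo{n}$ time. We store only these numbers, the list of free positions, $t$ and $c$.
\end{proof}

\begin{algorithm}[H]
\caption{Row replacement: one sample $\bz$ from $q$}\label{alg}
\begin{algorithmic}[1]
\Require $A$, an $m\times n$ matrix with orthonormal columns
\State $\br\gets$ a uniformly random permutation of $[n]$
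\For{$k\gets1$ to $n$}
\State compute $c$ from \eqref{eq:c} \Comment{Lemma \ref{lem:cost}}
\State $r_k\gets x\in[m]$, drawn with probability $|a_x\cdot c|^2/\|c\|^2$ \Comment{Lemma \ref{lem:step}}
\EndFor
\State \Return $\br$ sorted into non-decreasing order
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Algorithm~\ref{alg} the array starts with pmf $p_0$. By Lemma~\ref{lem:step} it has pmf $p_k$ after stage $k$, so the sorted output has pmf $q$.

At stage $k$ the entries $r_{k+1},\dots,r_n$ still belong to the initial permutation, so Lemma~\ref{lem:cost} applies. To draw $x$, choose $u$ uniformly from $(0,\|c\|^2]$ and add up $|a_x\cdot c|^2$ for $x=1,2,\dots$ until the total reaches $u$. This takes $\bigo{mn}$ time and constant extra space. Shuffling and sorting take $\bigo{n^2}$ time in place. As $n\leqslant m$, the total time is
\[ \sum_{k=1}^n\bigo{n2^k+mn}=\bigo{n2^n+mn^2}, \]
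and the additional space is $\bigo{n}$.
\end{proof}

\paragraph{Remarks:} The last weight computed is $|a_{r_n}\cdot c|^2=|\perm A_\br|^2$, so the probability of the sample comes with it, as in the original algorithm. Indeed the random process is that of \citet[Algorithm B]{CC18}. Their random column order is our initial permutation, and by \eqref{eq:linear} their minors are the entries of $c$ in the $k$ free positions. The differences lie in the proof and in how $c$ is evaluated.

\section*{Appendix}
\paragraph{Constant factor overheads:} This paragraph is not needed for Theorem~\ref{thm:main}. Lemma~\ref{lem:cost} makes no attempt to save constant factors, but the same idea is efficient when tuned. Let $k\geqslant2$, and let $b_i$ be $a_{r_i}$ restricted to the $k$ free positions. Each unit row in \eqref{eq:linear} can be deleted along with its column, so $c$ is zero outside the free positions. The formula of \citet{Glynn} for a $k\times k$ matrix is
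\[
\perm B=2^{1-k}\sum_\delta\Big(\prod_j\delta_j\Big)\prod_{i=1}^k(b_i\cdot\delta),
\]
summed over $\delta\in\{-1,1\}^k$ with $\delta_1=1$. Pulling out the last factor shows that, on the free positions,
\[
c=\sum_\delta g(\delta)\,\delta,\qquad g(\delta)=\Big(\prod_j\delta_j\Big)\prod_{i<k}\frac{b_i\cdot\delta}{2}.
\]
List the sign vectors in Gray code order as $\delta^1,\dots,\delta^N$, with $N=2^{k-1}$, and put $G_s=g(\delta^1)+\dots+g(\delta^s)$. Summation by parts gives
\[
c=G_N\delta^N+\sum_{s<N}G_s\,(\delta^s-\delta^{s+1}),
\]
and each difference has one non-zero entry. A term therefore costs $k-1$ additions, $k-2$ multiplications and $\bigo{1}$ further arithmetic operations, making $k2^k+\bigo{2^k}$ in all. To leading order this is the count given by \citet[Appendix]{CC18} for a single $k\times k$ permanent, and four fifths of the $(5k-6)2^{k-2}$ operations they count for the minors.

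\begin{thebibliography}{}

\bibitem[Aaronson and Arkhipov(2011)]{AA}
Aaronson, S. and Arkhipov, A. (2011).
The computational complexity of linear optics.
In \emph{Proc.\ 43rd ACM Symposium on Theory of Computing}, pages 333--342.

\bibitem[Bravyi et~al.(2022)]{BGL}
Bravyi, S., Gosset, D., and Liu, Y. (2022).
How to simulate quantum measurement without computing marginals.
\emph{Physical Review Letters}, 128:220503.

\bibitem[Brod and Oszmaniec(2020)]{BO}
Brod, D.~J. and Oszmaniec, M. (2020).
Classical simulation of linear optics subject to nonuniform losses.
\emph{Quantum}, 4:267. arXiv:1906.06696.

\bibitem[Clifford and Clifford(2018)]{CC18}
Clifford, P. and Clifford, R. (2018).
The classical complexity of boson sampling.
In \emph{Proc.\ 29th ACM-SIAM Symposium on Discrete Algorithms}, pages 146--155. arXiv:1706.01260.

\bibitem[Clifford and Clifford(2024)]{CC24}
Clifford, P. and Clifford, R. (2024).
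Faster classical boson sampling.
\emph{Physica Scripta}, 99:065121. arXiv:2005.04214.

\bibitem[Glynn(2010)]{Glynn}
Glynn, D.~G. (2010).
The permanent of a square matrix.
\emph{European Journal of Combinatorics}, 31(7):1887--1891.

\bibitem[Heo et~al.(2026)]{Heo}
Heo, J., Reardon-Smith, O., Oszmaniec, M., Zimbor\'as, Z., and Oh, C. (2026).
Fast classical simulation algorithms for free-fermion dynamics with magic input states.
arXiv:2609.40187.

\bibitem[Nijenhuis and Wilf(1978)]{NW}
Nijenhuis, A. and Wilf, H.~S. (1978).
\emph{Combinatorial Algorithms for Computers and Calculators}.
Academic Press.

\bibitem[Ryser(1963)]{Ryser}
Ryser, H.~J. (1963).
\emph{Combinatorial Mathematics}.
Carus Mathematical Monographs 14, Mathematical Association of America.

\bibitem[Senellart et~al.(2026)]{SWE}
Senellart, J., Wein, S., and Emeriau, P.-E. (2026).
Exact sampling beyond Fock inputs and linear optics: photon-number superpositions, photonic matrix-product states, adaptive and non-linear circuits.
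arXiv:2611.11044.

\end{thebibliography}
\end{document}
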